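\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{case}{Case}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}

\title{Boundary rigidity of CAT(0) polyhedral complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite piecewise Euclidean or piecewise hyperbolic complex with unique geodesics, of any dimension, is determined among such complexes by the distances between the points of its boundary. If the complex is a manifold, then it is determined among all manifolds built from simplices of the same curvature, with no curvature condition on the competitor. No convexity of the boundary is needed. This settles the counterpart of Michel's boundary rigidity conjecture for piecewise Euclidean and piecewise hyperbolic metrics. As a consequence, a piecewise Euclidean disc is boundary rigid if and only if all its interior cone angles are at least $2\pi$. The proof carries the peeling method of Blufstein, Chalopin, and Chepoi from graph metrics to polyhedral metrics.
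\end{abstract}

\maketitle

\section{Introduction}

How much of a space can be recovered if one can only measure distances between points of its boundary? For a finite tree, the distances between leaves determine everything \cite{Za,Bu}. In Riemannian geometry, Michel \cite{Mi} conjectured that the same is true for every \emph{simple} compact manifold, that is, one with strictly convex boundary in which any two points are joined by a unique geodesic, depending smoothly on them. Croke \cite{Cr} and Otal \cite{Ot} treated surfaces of nonpositive and negative curvature, and Pestov and Uhlmann \cite{PeUh} treated all simple surfaces. In higher dimensions there are results for flat, hyperbolic, and almost flat metrics \cite{Gr,BeCoGa,BuIv}. There is also the theorem of Stefanov, Uhlmann, and Vasy \cite{StUhVa}, which covers the simple manifolds of nonpositive curvature in dimension at least $3$.

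A combinatorial version of the problem, in which distances are measured in the $1$-skeleton of a complex, goes back to a question of Benjamini. It has been solved for nonpositively curved triangulations and quadrangulations of the disc \cite{Ha}, for CAT(0) cube complexes \cite{HaScTaTa,ChCh}, and for systolic and Helly complexes \cite{BlChCh}; see also \cite{Bl,BlChCh2}. These results depend on the shapes of the cells. Haslegrave \cite{Ha} showed that the natural statement already fails for discs in which triangles and squares are mixed.

Polyhedral metrics lie between these two settings. They are obtained by gluing finitely many Euclidean, or finitely many hyperbolic, simplices of arbitrary shapes, and by measuring the lengths of all paths. Such a complex has unique geodesics if and only if it is CAT(0) \cite[Theorem II.5.4]{BrHa}. Thus CAT(0) complexes are the polyhedral counterpart of simple manifolds. Examples include finite CAT(0) cube complexes and $2$-dimensional systolic complexes with their piecewise Euclidean metrics, finite convex subcomplexes of Euclidean and hyperbolic buildings, and polyhedral balls satisfying Gromov's link condition. Michel formulated his conjecture for smooth metrics. Its translation to polyhedral metrics is the following.

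\begin{question}\label{q:main}
Is a finite piecewise Euclidean or piecewise hyperbolic complex with unique geodesics determined by the distances between the points of its boundary?
\end{question}

The smooth theorems do not apply here, because the curvature is concentrated on the singular faces and geodesics branch there. The closest results that we know concern the marked length spectrum of closed surfaces with cone points \cite{HePa,BaLe,Co}. They use Otal's method, which relies on the way geodesics cross in a surface. To our knowledge, Question \ref{q:main} was open in every dimension $n\ge 3$, even for balls, and for complexes that are not manifolds it was open already in dimension $2$.

We answer it in the affirmative. Below, an \emph{$M_\kappa$-complex} is a finite complex glued from simplices of constant curvature $\kappa$. Its boundary $\partial X$ is the union of its free faces, as in \cite{BlChCh}. Distances between boundary points are always measured in the whole complex.

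\begin{theorem}\label{thm:complexes}
Let $\kappa\le 0$ and let $X$ and $Y$ be CAT(0) $M_\kappa$-complexes. Then every distance-preserving bijection $\partial X\to\partial Y$ extends to a unique isometry $X\to Y$.
\end{theorem}

The complexes in Theorem \ref{thm:complexes} may branch and may have maximal simplices of different dimensions. In this generality some hypothesis on $Y$ is unavoidable (Example \ref{ex:torus}). For manifolds, however, it is enough to assume that one of the two metrics is CAT(0).

\begin{theorem}\label{thm:manifolds}
Let $\kappa\le 0$ and let $X$ and $Y$ be $M_\kappa$-complexes that are connected manifolds with boundary, of the same dimension $n\ge1$. If $X$ is CAT(0), then every distance-preserving map $\partial X\to\partial Y$ extends to a unique isometry $X\to Y$.
\end{theorem}

In particular, the boundary distances of $X$ force the competitor $Y$ to have the curvature bound and the topology of $X$. Theorem \ref{thm:manifolds} also holds for normal pseudomanifolds, and for piecewise spherical CAT(1) manifolds of radius less than $\pi/2$ (Proposition \ref{prop:one-sided} and Corollary \ref{cor:spherical}). For discs, the curvature hypothesis turns out to be necessary as well as sufficient.

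\begin{theorem}\label{thm:discs}
A piecewise Euclidean disc is boundary rigid among compact connected piecewise Euclidean surfaces if and only if the cone angle at each interior vertex is at least $2\pi$.
\end{theorem}

Our proofs follow the scheme of Blufstein, Chalopin, and Chepoi \cite{BlChCh}. They consider a vertex furthest from a basepoint and show that its neighborhood can be read from the known distances. They then compute the distances from the newly exposed vertex to all known vertices, and repeat. We consider a furthest point $p$ of the part of $X$ that is not yet known. The role of vertex domination is played by the following observation: at a small positive distance from $p$, the unknown directions lie in a ball of radius \emph{strictly} less than $\pi/2$ in the link of $p$. Recovering the link is therefore a problem of the same kind in one dimension less. The distances from the newly exposed points are then found by prolonging geodesics into the known part, as in \cite{BlChCh}.

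Peeling along convex level sets is also the strategy of \cite{UhVa,StUhVa} in the smooth case, where the local step is microlocal. Ilmavirta, Lehtonen, and Salo \cite{IlLeSa} combined it with a passage to tangent cones to solve a linear problem, the recovery of piecewise constant functions from their integrals over geodesics. Our results make no claim about smooth metrics.

\section{Preliminaries}

\subsection{Polyhedral complexes}
We follow Bridson and Haefliger \cite{BrHa}. For $\kappa\in\mathbb R$, let $M^n_\kappa$ be the complete simply connected $n$-manifold of constant curvature $\kappa$. Put $D_\kappa=\pi/\sqrt\kappa$ if $\kappa>0$, and $D_\kappa=\infty$ otherwise. An \emph{$M_\kappa$-complex} is a finite nonempty simplicial complex whose simplices are geodesic simplices in the spaces $M^n_\kappa$, glued by isometries of faces. Complexes glued from finitely many convex polytopes take this form after subdivision. If $\kappa\le0$, we require the complex to be connected. Positive $\kappa$ is needed for the induction.

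The \emph{distance} $d(x,y)$ is the minimum of $D_\kappa$ and the infimum of the lengths of the paths from $x$ to $y$. With this distance, an $M_\kappa$-complex is a compact metric space, and any two points at distance less than $D_\kappa$ are joined by a geodesic \cite[Theorem I.7.19]{BrHa}. We write $B_r(x)$ for the closed ball of radius $r$ centered at $x$. An \emph{isometry} is a distance-preserving bijection. A bijection between $M_\kappa$-complexes that is locally distance-preserving is a homeomorphism preserving the lengths of paths, so it is an isometry.

Let $p$ be a non-isolated point of an $M_\kappa$-complex $X$, and subdivide $X$ so that $p$ is a vertex. The \emph{link} $L_p$ is the space of unit vectors at $p$ that point into simplices of $X$. It is an $M_1$-complex of dimension less than $\dim X$, and by our convention its distances are truncated at $\pi$. For all sufficiently small $\eps\in(0,D_\kappa/2)$, the ball $B_\eps(p)$ is a cone over $L_p$ \cite[Theorem I.7.16]{BrHa}. We then say that $\eps$ is \emph{small for $p$}. Explicitly, this means the following.
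\begin{enumerate}[(L1)]
\item Every point of $B_\eps(p)\setminus\{p\}$ can be written uniquely as $t\eta$ with $0<t\le\eps$ and $\eta\in L_p$. The geodesics issuing from $p$ in this ball are the \emph{rays} $t\mapsto t\eta$, and the angle between two rays is the distance between their directions in $L_p$.
\item The distance $d(t\eta,t'\eta')$ is the third side of the triangle in $M_\kappa^2$ with sides $t,t'$ and included angle $d(\eta,\eta')$. In particular, for fixed $t,t'>0$ it is a strictly increasing function of $d(\eta,\eta')$.
\end{enumerate}

\subsection{Boundary rigidity of polyhedral complexes}
A simplex of $X$ is a \emph{free face} if it is a facet of exactly one simplex. The \emph{boundary} $\partial X$ is the union of the closed free faces. It does not change under subdivision, and for a manifold it is the usual boundary. The free faces of positive dimension containing a vertex $p$ correspond to the free faces of $L_p$. This gives two properties.
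\begin{enumerate}[(B1)]
\item If $\eps$ is small for $p$ and $0<t\le\eps$, then $t\eta\in\partial X$ if and only if $\eta\in\partial L_p$.
\item We have $p\in\partial X$ if and only if $L_p$ is a single point or $\partial L_p\ne\varnothing$.
\end{enumerate}

\begin{definition}[Boundary rigidity]
An $M_\kappa$-complex $X$ is \emph{boundary rigid} in a class of $M_\kappa$-complexes if, for every $Y$ in the class, every distance-preserving bijection $\partial X\to\partial Y$ extends to an isometry $X\to Y$.
\end{definition}

\subsection{CAT($\kappa$) complexes}
A complex is \emph{CAT($\kappa$)} if each of its geodesic triangles of perimeter less than $2D_\kappa$ is at least as thin as the triangle in $M^2_\kappa$ with the same side lengths. For $\kappa\le0$ and an $M_\kappa$-complex $X$, the following are equivalent \cite[Theorem II.5.4]{BrHa}: $X$ is CAT($\kappa$); $X$ is CAT(0); $X$ has unique geodesics; $X$ is simply connected and all its vertex links are CAT(1).

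We use four standard properties of a CAT($\kappa$) $M_\kappa$-complex.
\begin{enumerate}[(C1)]
\item Two points $x,y$ at distance less than $D_\kappa$ are joined by a unique geodesic $[x,y]$. Local geodesics of length at most $D_\kappa$ are geodesics. Balls of radius less than $D_\kappa/2$ are convex \cite[Proposition II.1.4]{BrHa}.
\item Suppose that two geodesics $[p,x]$ and $[p,y]$ of lengths less than $D_\kappa/2$ make an angle $\beta$ at $p$. Then $d(x,y)$ is at least the third side of the triangle in $M^2_\kappa$ with sides $d(p,x),d(p,y)$ and included angle $\beta$ \cite[Proposition II.1.7]{BrHa}.
\item If $0<d(o,p)<D_\kappa$ and $\xi\in L_p$ is the direction of $[p,o]$, then for all $\eta\in L_p$,
\[
\cos d(\xi,\eta)=\lim_{t\to0}\frac{d(o,p)-d(o,t\eta)}{t}.
\]
This is the first variation formula \cite[Corollary II.3.6]{BrHa}.
\item All links are CAT(1) \cite[Theorem II.5.2]{BrHa}.
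\end{enumerate}

In the remainder of this section, $X$ is a CAT($\kappa$) $M_\kappa$-complex. The first lemma is a local form of \cite[Proposition II.5.10]{BrHa}, and we include its proof.

\begin{lemma}\label{lem:prolong}
Let $K\subseteq X$ be a closed set containing $\partial X$.
\begin{enumerate}[(1)]
\item Let $\gamma$ be a geodesic of length $s>0$, and let $\ell$ be a real number with $s<\ell\le D_\kappa$. Then $\gamma$ can be prolonged as a geodesic until either it lies in $K$ for the first time at or after time $s$, or its length is $\ell$.
\item Let $Z$ be a closed ball of radius less than $D_\kappa/2$ that contains $X\setminus K$. For distinct $a,x\in Z$, the geodesic $[a,x]$ can be prolonged to a geodesic $[a,b]\subseteq Z$ such that $b$ is the only point of $K$ on $[x,b]$. Here $b=x$ if $x\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\dim X$. In dimension $0$ there is no geodesic of positive length. Consider the prolongations of $\gamma$ of length at most $\ell$ that avoid $K$ from time $s$ on, except possibly at their endpoint. By Zorn's lemma and completeness, there is a maximal one. Suppose that it has length less than $\ell$ and ends at a point $p\notin K$. Let $\xi\in L_p$ be the direction from which it arrives.

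By (B2), the link $L_p$ has empty boundary and is not a single point. We claim that some $\eta\in L_p$ satisfies $d(\xi,\eta)=\pi$. If $\xi$ is isolated in $L_p$, then any other point will do. Otherwise, by (C4) and the induction hypothesis, a short geodesic of $L_p$ issuing from $\xi$ can be prolonged to length $\pi$, and we let $\eta$ be its endpoint. By (L2) and (C1), adding a short initial part of the ray in direction $\eta$ gives a longer geodesic. Since $K$ is closed, the added part avoids $K$. This contradicts maximality.

For (2), apply (1) with $\ell$ larger than twice the radius of $Z$. The segment $[a,x]$ lies in $Z$ by convexity, and the added part lies in the closure of $X\setminus K$, hence in $Z$. So the length $\ell$ is never reached.
\end{proof}

\begin{definition}
An \emph{exterior} of $X$ with \emph{center} $o\in X$ is a closed set $K\supseteq\partial X$ such that $X\setminus K\subseteq B_R(o)$ for some $R$ with $0<R<D_\kappa/2$.
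\end{definition}

If $\kappa\le0$, then $\partial X$ is an exterior, and any point of $X$ can serve as its center.

\begin{lemma}\label{lem:resolve}
Let $K$ be an exterior of $X$. If $d(x,b)=d(y,b)$ for all $b\in K$, then $x=y$. In particular, $K\neq\varnothing$ unless $X$ is a single point.
\end{lemma}

\begin{proof}
This is clear if $x$ or $y$ belongs to $K$. Otherwise both points lie in $B_R(o)$. If they were distinct, Lemma \ref{lem:prolong}(2) would give $b\in K$ with $d(y,b)=d(y,x)+d(x,b)>d(x,b)$.
\end{proof}

The last lemma says that a chord of a ball can pass close to the bounding sphere only near one of its ends.

\begin{lemma}\label{lem:convex}
Let $0<\rho<D_\kappa/2$ and $d(o,p)=\rho$. For all $\eps,\lambda>0$ there is $\delta\in(0,\lambda]$ such that every geodesic $[a,b]\subseteq B_\rho(o)$ meeting $B_\delta(p)$ satisfies $d(a,p)\le\eps$ or $d(b,p)\le\lambda$.
\end{lemma}

\begin{proof}
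Otherwise, by compactness, there are $a,b\in B_\rho(o)\setminus\{p\}$ with $d(a,p)+d(p,b)=d(a,b)$. Then $p$ is an interior point of $[a,b]$. The triangle with vertices $o,a,b$ has perimeter at most $4\rho<2D_\kappa$. Balls of radius $\rho$ in $M^2_\kappa$ are strictly convex, so the CAT($\kappa$) inequality gives $d(o,p)<\rho$, a contradiction.
\end{proof}

\section{Boundary rigidity of CAT(0) complexes}\label{sec:complexes}

In this section we prove Theorem \ref{thm:complexes}. The first two subsections describe one step of the peeling. They put no curvature condition on $Y$, so that they can be used again in Section \ref{sec:manifolds}.

Let $X$ and $Y$ be $M_\kappa$-complexes, where $\kappa$ is arbitrary and $X$ is CAT($\kappa$). Let $K$ be an exterior of $X$ with $X\setminus K\subseteq B_R(o)$, and let $\varphi\colon K\to Y$ be distance-preserving. Fix $R_1$ with $R<R_1<D_\kappa/2$ and put $Z=B_{R_1}(o)$. The ball $Z$ is convex and has diameter less than $D_\kappa$.

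A \emph{partial reconstruction} is a distance-preserving map $f\colon M\to Y$ that agrees with $\varphi$ on $K\cap Z$, where $M$ is closed and $K\cap Z\subseteq M\subseteq Z$. Its \emph{unknown set} is
\[
U=Z\setminus M=X\setminus(K\cup M).
\]
This is an open subset of $X$ contained in $B_R(o)$. A distance-preserving map into $Y$ extends to the closure of its domain. So, by Zorn's lemma, there is a \emph{maximal} partial reconstruction, that is, one with no proper extension.

\subsection{The link of a furthest point}\label{sec:link}
Let $f\colon M\to Y$ be a partial reconstruction. Suppose that a number $\rho$ and a point $p\in X$ satisfy
\begin{equation}\label{eq:furthest}
0<\rho\le R,\qquad U\subseteq B_\rho(o),\qquad d(o,p)=\rho .
\end{equation}
No point $x\in U$ is at distance exactly $\rho$ from $o$. Indeed, Lemma \ref{lem:prolong}(2), applied to $[o,x]$ and the closed set $K\cup M$, would give points of $U$ beyond $x$. Consequently,
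\begin{equation}\label{eq:outside}
\{x\in Z: d(o,x)\ge\rho\}\subseteq M .
\end{equation}
In particular, $p\in M$. Put $p'=f(p)$, and assume that $p'$ is not isolated in $Y$, as will be the case in both applications. Let $L$ and $L'$ be the links of $p$ and $p'$, and let $\xi\in L$ be the direction of $[p,o]$. Fix $\eps\le R_1-R$ that is small for both $p$ and $p'$. Then $B_\eps(p)\subseteq Z$. Define two closed subsets of $L$:
\[
K_p=\{\eta\in L:\ \eps\eta\in M\},\qquad
K_p^0=\{\eta\in L:\ t\eta\in M\text{ for all }0<t\le\eps\}.
\]
For $\eta\in K_p$, the point $f(\eps\eta)$ is at distance $\eps$ from $p'$. Hence there is a unique $f_p(\eta)\in L'$ with $f(\eps\eta)=\eps f_p(\eta)$. By (L2), the map $f_p\colon K_p\to L'$ is distance-preserving.

\begin{lemma}\label{lem:link}\
\begin{enumerate}[(1)]
\item The set $K^0_p$ contains $\partial L$ and every $\eta$ with $d(\xi,\eta)\ge\pi/2$.
\item The set $K_p$ is an exterior of $L$ with center $\xi$.
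\item If $f_p$ extends to an isometry $L\to L'$, then there is an isometry $\psi\colon B_\eps(p)\to B_\eps(p')$ that agrees with $f$ on $M\cap B_\eps(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta\in\partial L$, then $t\eta\in\partial X\cap Z\subseteq M$ by (B1). Next, consider a triangle in $M^2_\kappa$ with sides $\rho$ and $t$, both in $(0,D_\kappa/2)$. If their included angle is at least $\pi/2$, then the third side is longer than $\rho$. So if $d(\xi,\eta)\ge\pi/2$, then $t\eta\in M$ by (C2) and \eqref{eq:outside}.

(2) For $t=\eps$ and a right angle, the third side of the above triangle is strictly longer than $\rho$. By continuity, there is $\alpha\in(0,\pi/2)$ such that the third side is longer than $\rho$ whenever the angle is at least $\alpha$. By (C2) and \eqref{eq:outside}, we get $L\setminus K_p\subseteq B_\alpha(\xi)$. Moreover, $\partial L\subseteq K_p^0\subseteq K_p$ by (1).

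(3) Let $g\colon L\to L'$ be an isometry extending $f_p$. Put $\psi(p)=p'$ and $\psi(t\eta)=t\,g(\eta)$. By (L2), $\psi$ is an isometry between the two balls. It agrees with $f$ at $p$ and at the points $\eps\zeta$ with $\zeta\in K_p$.

Let $t\eta\in M$ with $0<t\le\eps$. The point $f(t\eta)$ is at distance $t$ from $p'$, so it equals $\psi(t\eta_1)$ for some $\eta_1\in L$. For all $\zeta\in K_p$ we have
\[
d(t\eta_1,\eps\zeta)=d\bigl(f(t\eta),f(\eps\zeta)\bigr)=d(t\eta,\eps\zeta),
\]
and hence $d(\eta_1,\zeta)=d(\eta,\zeta)$ by (L2). By (2), (C4), and Lemma \ref{lem:resolve}, it follows that $\eta_1=\eta$.
\end{proof}

\subsection{Updating the distances}
We keep the notation of Section \ref{sec:link}. The map $\psi$ matches a neighborhood of $p$ with a neighborhood of $p'$. We now show that the newly matched points also have the correct distances to all points of $M$.

\begin{lemma}\label{lem:update}
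If $f_p$ extends to an isometry $L\to L'$, then $f$ extends to a partial reconstruction whose domain is a neighborhood of $p$.
\end{lemma}

\begin{proof}
Let $\psi$ be given by Lemma \ref{lem:link}(3), and put $C=B_\rho(o)$. Let $\delta_1\le\eps$ be the number provided by Lemma \ref{lem:convex} for $\eps$ and $\lambda=\eps$. Let $\delta\le\delta_1/3$ be the number provided for $\eps$ and $\lambda=\delta_1/3$. It suffices to prove that
\begin{equation}\label{eq:update}
d\bigl(\psi(x),f(a)\bigr)=d(x,a)\qquad\text{for all }x\in B_\delta(p)\text{ and }a\in M,
\end{equation}
because then $f$ and $\psi$ together define a partial reconstruction on $M\cup B_\delta(p)$.

Since $\psi$ and $f$ agree on $M\cap B_\eps(p)$, the equality in \eqref{eq:update} holds for $x\in B_\eps(p)$ and $a\in M$ as soon as $x\in M$ or $a\in B_\eps(p)$. So we only need to consider $x\in U$ and $a\in M$ with $d(a,p)>\eps$. For such a pair, apply Lemma \ref{lem:prolong}(2) to the closed set $K\cup M$. It prolongs $[a,x]$ to a geodesic $[a,b]\subseteq Z$ with $b\in M$ and $[x,b]\subseteq\overline U\subseteq C$. We have
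\begin{equation}\label{eq:between}
d(a,b)=d(a,x)+d(x,b)<D_\kappa .
\end{equation}
If $a\in C$, then $[a,b]\subseteq C$ by convexity. We first prove one inequality on the larger ball $B_{\delta_1}(p)$.

\begin{claim}\label{claim:lower}
If $x\in B_{\delta_1}(p)$ and $a\in M\cap C$, then $d(\psi(x),f(a))\ge d(x,a)$.
\end{claim}

We may assume that $x\in U$ and $d(a,p)>\eps$. The geodesic $[a,b]\subseteq C$ meets $B_{\delta_1}(p)$, so $d(b,p)\le\eps$ by the choice of $\delta_1$. Thus $f(b)=\psi(b)$, and by \eqref{eq:between},
\[
d\bigl(\psi(x),f(a)\bigr)\ge d\bigl(f(a),f(b)\bigr)-d\bigl(\psi(x),\psi(b)\bigr)=d(a,b)-d(x,b)=d(a,x).
\]
This proves Claim \ref{claim:lower}.

Now let $x\in U\cap B_\delta(p)$ and $a\in M$. We prove \eqref{eq:update} in two cases.

\begin{case}\label{case:inside}
$a\in C$.
\end{case}

We may assume that $d(a,p)>\eps$. By the choice of $\delta$, we have $d(b,p)\le\delta_1/3$. Hence $s:=d(x,b)\le2\delta_1/3$. Since $d(f(a),f(b))=d(a,b)<D_\kappa$, there is a geodesic in $Y$ from $f(b)$ to $f(a)$. Let $y$ be its point at distance $s$ from $f(b)$. Then $d(y,p')\le\delta_1$. As $\psi$ is onto $B_\eps(p')$, we can write $y=\psi(c)$ with $c\in B_{\delta_1}(p)$, and $d(c,b)=d(y,f(b))=s$. Claim \ref{claim:lower}, applied to $c$ and $a$, gives
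\[
d(c,a)\le d\bigl(y,f(a)\bigr)=d(a,b)-s .
\]
Therefore $c$ lies on a geodesic of $X$ from $b$ to $a$, at distance $s$ from $b$. This geodesic is unique, so $c=x$. Hence $d(\psi(x),f(a))=d(a,b)-s=d(x,a)$.

\begin{case}
$a\notin C$.
\end{case}

Let $a_1$ be the first point of $M$ on the geodesic $[x,a]\subseteq Z$. Both $a_1$ and $b$ lie in $M\cap\overline U\subseteq M\cap C$, so Case \ref{case:inside} applies to each of them. Consequently,
\[
d\bigl(\psi(x),f(a)\bigr)\le d\bigl(\psi(x),f(a_1)\bigr)+d\bigl(f(a_1),f(a)\bigr)=d(x,a_1)+d(a_1,a)=d(x,a)
\]
and
\[
d\bigl(\psi(x),f(a)\bigr)\ge d\bigl(f(a),f(b)\bigr)-d\bigl(\psi(x),f(b)\bigr)=d(a,b)-d(x,b)=d(x,a).
\]
This establishes \eqref{eq:update}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:complexes}}
The induction requires a more general statement, valid for all values of $\kappa$.

\begin{proposition}\label{prop:two-sided}
Let $X$ and $Y$ be CAT($\kappa$) $M_\kappa$-complexes. Let $K$ and $K'$ be exteriors of $X$ and $Y$ with centers $o\in K$ and $o'\in K'$. Then every isometry $\varphi\colon K\to K'$ with $\varphi(o)=o'$ extends to an isometry $X\to Y$.
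\end{proposition}

\begin{proof}
We use induction on $\max(\dim X,\dim Y)$, for all $\kappa$ simultaneously. In dimension $0$, a ball of radius less than $D_\kappa/2$ consists of its center alone. Hence $K=X$ and $K'=Y$, and there is nothing to prove.

In general, choose the same radii $R<R_1$ for both exteriors, and put $Z=B_{R_1}(o)$ and $Z'=B_{R_1}(o')$. Let $f\colon M\to Y$ be a maximal partial reconstruction. Since $f(o)=o'$, we have $K'\cap Z'\subseteq f(M)\subseteq Z'$. Thus $f^{-1}$ is a partial reconstruction for $\varphi^{-1}$. It is maximal, because a proper extension of $f^{-1}$ would give a proper extension of $f$. Let $U=Z\setminus M$ and $U'=Z'\setminus f(M)$ be the two unknown sets.

Suppose that $U$ or $U'$ is nonempty. Let $\rho$ be the largest number that occurs as the distance from $o$ to a point of $\overline U$, or from $o'$ to a point of $\overline{U'}$. Then $\rho\le R$, and $\rho>0$ because $o\notin U$ and $o'\notin U'$. By symmetry, we may assume that $\rho=d(o,p)$ with $p\in\overline U$. So \eqref{eq:furthest} holds for $f$ and $p$, and also for $f^{-1}$ and $p'=f(p)$.

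We use the notation of Section \ref{sec:link} on both sides, with the same $\eps$. Let $\xi'\in L'$ be the direction of $[p',o']$. The map $f_p$ is an isometry from $K_p$ onto $K_{p'}$. If $\eta\in K^0_p$, then $t\mapsto f(t\eta)$ is a geodesic issuing from $p'$, so
\begin{equation}\label{eq:rays}
f(t\eta)=t\,f_p(\eta)\qquad\text{for all }0<t\le\eps .
\end{equation}
The same holds for $f^{-1}$, and therefore $f_p(K^0_p)=K^0_{p'}$.

\begin{claim}\label{claim:center}
For all $\eta\in K_p$, we have $d(\xi,\eta)=d(\xi',f_p(\eta))$.
\end{claim}

If $\eta\in K^0_p$, then \eqref{eq:rays} gives $d(o,t\eta)=d(o',t\,f_p(\eta))$ for all $0<t\le\eps$, and the claim follows from (C3).

Now let $\eta\in K_p\setminus K^0_p$. By the symmetry between $f$ and $f^{-1}$, it is enough to show that $d(\xi,\eta)\le d(\xi',f_p(\eta))$. We may assume that $\eta\ne\xi$. By Lemma \ref{lem:link}(1), we have $d(\xi,\eta)<\pi/2$. Apply Lemma \ref{lem:prolong}(1) in $L$ to the closed set $K_p^0$, with $\ell=\pi/2$. It prolongs $[\xi,\eta]$ to a geodesic $[\xi,\zeta]$, and in either alternative $\zeta\in K^0_p$, by Lemma \ref{lem:link}(1). Then
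\[
d(\xi,\eta)=d(\xi,\zeta)-d(\eta,\zeta)=d\bigl(\xi',f_p(\zeta)\bigr)-d\bigl(f_p(\eta),f_p(\zeta)\bigr)\le d\bigl(\xi',f_p(\eta)\bigr).
\]
This proves Claim \ref{claim:center}.

By Claim \ref{claim:center}, the map $f_p$ extends to an isometry $K_p\cup\{\xi\}\to K_{p'}\cup\{\xi'\}$ that sends $\xi$ to $\xi'$. By Lemma \ref{lem:link}(2), these two sets are exteriors of $L$ and $L'$ with centers $\xi$ and $\xi'$. The links are CAT(1) $M_1$-complexes of smaller dimension. By the induction hypothesis, $f_p$ extends to an isometry $L\to L'$. Lemma \ref{lem:update} now extends $f$ to a neighborhood of $p$. This neighborhood meets $U$, which contradicts the maximality of $f$.

Hence $U=U'=\varnothing$, and $f$ is an isometry from $Z$ onto $Z'$. We have $X\setminus Z\subseteq K$ and $Y\setminus Z'\subseteq K'$, and $\varphi$ maps the first of these two sets onto the second. So $f$ and $\varphi$ together define a bijection $X\to Y$ extending $\varphi$. Since $R<R_1$, every point of $X$ has a neighborhood contained in $Z$ or in $K$. The bijection is therefore locally distance-preserving, so it is an isometry.
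\end{proof}

Now let $\kappa\le0$ and let $\varphi\colon\partial X\to\partial Y$ be as in Theorem \ref{thm:complexes}. If the boundaries are empty, then $X$ and $Y$ are single points by Lemma \ref{lem:resolve}. Otherwise, choose any $o\in\partial X$ and apply Proposition \ref{prop:two-sided} with $K=\partial X$, $K'=\partial Y$, and $o'=\varphi(o)$. If $F_1$ and $F_2$ are two isometries extending $\varphi$, then $F_1^{-1}F_2$ fixes $\partial X$ pointwise, so it is the identity by Lemma \ref{lem:resolve}. This completes the proof of Theorem \ref{thm:complexes}.

\section{Boundary rigidity of polyhedral manifolds}\label{sec:manifolds}

We turn to Theorem \ref{thm:manifolds}. The peeling step is the same as before. In Section \ref{sec:complexes}, the curvature bound on $Y$ ensured that $Y$ has no part hidden from the boundary. Here this will follow from the absence of branching.

We need a class of complexes that contains the manifolds and is closed under taking links. A \emph{$1$-dimensional pseudomanifold} is a complex homeomorphic to an arc or a circle. For $n\ge2$, an \emph{$n$-dimensional pseudomanifold} is a connected complex in which the link of every point is an $(n-1)$-dimensional pseudomanifold. These complexes are usually called normal pseudomanifolds with boundary. Every finite triangulation of a connected manifold of positive dimension is one of them.

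\begin{lemma}\label{lem:open}
Let $X$ and $Y$ be $M_\kappa$-complexes that are $n$-dimensional pseudomanifolds. If $F\colon X\to Y$ is locally distance-preserving and $F(\partial X)\subseteq\partial Y$, then $F$ is open and surjective.
\end{lemma}

\begin{proof}
We use induction on $n$. Let $p\in X$. Near $p$, the map $F$ sends rays to rays. By (L1) and (L2), it is the cone over a distance-preserving map $F_p\colon L_p\to L_{F(p)}$. By (B1), we have $F_p(\partial L_p)\subseteq\partial L_{F(p)}$.

We claim that $F_p$ is surjective. For $n\ge2$, this is the induction hypothesis. For $n=1$, links have one point at boundary points and two points elsewhere. So $L_{F(p)}$ has no more points than $L_p$, and the injective map $F_p$ is surjective.

Thus $F$ maps small balls around $p$ onto balls around $F(p)$, so it is open. Its image is open and compact, and $Y$ is connected. Hence $F$ is surjective.
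\end{proof}

\begin{proposition}\label{prop:one-sided}
Let $X$ and $Y$ be $M_\kappa$-complexes that are $n$-dimensional pseudomanifolds, and suppose that $X$ is CAT($\kappa$). Let $K$ be an exterior of $X$. Then every distance-preserving map $\varphi\colon K\to Y$ with $\varphi(\partial X)\subseteq\partial Y$ extends to an isometry $X\to Y$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all $\kappa$ simultaneously. Define $o$, $R$, $R_1$, and $Z$ as in Section \ref{sec:complexes}; this time $o$ need not belong to $K$. Let $f\colon M\to Y$ be a maximal partial reconstruction, and suppose that its unknown set $U$ is nonempty. Let $p\in\overline U$ be a point furthest from $o$, and put $\rho=d(o,p)$. Since $U$ is open and $X$ has no isolated points, $\rho>0$. So \eqref{eq:furthest} holds, and we use the notation of Section \ref{sec:link}.

\begin{claim}\label{claim:manifold-link}
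The map $f_p$ extends to an isometry $L\to L'$.
\end{claim}

Suppose first that $n\ge2$. Then $L$ and $L'$ are $(n-1)$-dimensional pseudomanifolds, $L$ is CAT(1), and $K_p$ is an exterior of $L$ by Lemma \ref{lem:link}(2). If $\eta\in\partial L$, then $\eps\eta\in\partial X\cap Z$. Hence $f(\eps\eta)\in\partial Y$, and $f_p(\eta)\in\partial L'$ by (B1). The claim follows from the induction hypothesis.

Now let $n=1$. The links are sets of one or two points, and distinct points are at distance $\pi$. It suffices to show that $L$ and $L'$ have the same size. If $p\in\partial X$, then $p'\in\partial Y$, and both links are single points. Otherwise $L=\{\xi,\eta\}$, and $a=\eps\eta$ belongs to $M$ by Lemma \ref{lem:link}(1). By Lemma \ref{lem:prolong}(2), the geodesic from $a$ through $p$ to $\eps\xi$ can be prolonged in $Z$ to a point $b\in M$. Then
\[
d\bigl(f(a),p'\bigr)+d\bigl(p',f(b)\bigr)=d\bigl(f(a),f(b)\bigr)<D_\kappa ,
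\]
and both summands are positive. So $p'$ is an interior point of a geodesic of $Y$, and $L'$ has two points. This proves Claim \ref{claim:manifold-link}.

By Claim \ref{claim:manifold-link} and Lemma \ref{lem:update}, the map $f$ extends to a neighborhood of $p$. This contradicts its maximality, so $M=Z$. The maps $f$ and $\varphi$ together define a locally distance-preserving map $F\colon X\to Y$ with $F(\partial X)\subseteq\partial Y$. By Lemma \ref{lem:open}, $F$ is a surjective local homeomorphism. Since $X$ is compact and $Y$ is connected, $F$ is a covering map with a constant number of sheets.

Applying Lemma \ref{lem:prolong}(2) to any two distinct points of $Z$, we find a point $b\in K\cap Z$. We have $X=K\cup Z$, and $F$ is injective on each of $K$ and $Z$. So $b$ is the only preimage of $F(b)$, and the covering has one sheet. Thus $F$ is a locally distance-preserving bijection, hence an isometry.
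\end{proof}

Taking $\kappa\le0$ and $K=\partial X$ in Proposition \ref{prop:one-sided} gives the isometry in Theorem \ref{thm:manifolds}. Its uniqueness follows from Lemma \ref{lem:resolve}, as before. For $\kappa=1$ we obtain the following.

\begin{corollary}\label{cor:spherical}
Let $X$ and $Y$ be $M_1$-complexes that are connected manifolds with boundary, of the same positive dimension. Suppose that $X$ is CAT(1) and is contained in a ball of radius less than $\pi/2$ around one of its points. Then every distance-preserving map $\partial X\to\partial Y$ extends to an isometry $X\to Y$.
\end{corollary}

\section{Boundary rigidity of polyhedral discs}\label{sec:discs}

To prove Theorem \ref{thm:discs}, we need a way to change a surface without changing its boundary distances. Let $X$ be an $M_\kappa$-complex that is a surface, and let $I$ be a short geodesic segment in the interior of one of its triangles. Take two congruent triangles of $M^2_\kappa$ whose bases have the length of $I$, and glue them to each other along their other two sides. Cut $X$ open along $I$ and glue the two bases to the two sides of the cut. We say that the resulting surface $X_I$ is obtained by \emph{inserting a pocket} along $I$. After subdivision it is an $M_\kappa$-complex. It is homeomorphic to $X$, has the same boundary, and has larger area.

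\begin{lemma}\label{lem:pocket}
If any two points of $\partial X$ are joined in $X$ by a shortest path that avoids $I$, then $X$ and $X_I$ have the same boundary distances.
\end{lemma}

\begin{proof}
These shortest paths survive in $X_I$, so boundary distances do not increase. To see that they do not decrease, let $v$ be an endpoint of $I$ and let $|I|$ be the length of $I$. Send a point $x$ of either new triangle to the point of $I$ at distance $\min(d(v,x),|I|)$ from $v$, where $d(v,x)$ is measured in that triangle. Together with the identity outside the pocket, this defines a continuous map $X_I\to X$. It fixes the boundary and does not increase the lengths of paths.
\end{proof}

Let $X$ be a piecewise Euclidean disc. If all interior cone angles are at least $2\pi$, then every vertex link is an arc or a circle of length at least $2\pi$, so it is CAT(1). Since $X$ is simply connected, it is CAT(0), and Theorem \ref{thm:manifolds} shows that it is boundary rigid.

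Conversely, suppose that an interior vertex $v$ has cone angle less than $2\pi$. Then $L_v$ has diameter less than $\pi$, so by (L2) no shortest path passes through $v$. The set
\[
W=\{x\in X:\ d(a,x)+d(x,b)=d(a,b)\text{ for some }a,b\in\partial X\}
\]
is closed, by compactness of $\partial X$, and it does not contain $v$. Choose a short segment $I$ near $v$, in the interior of a triangle and disjoint from $W$. By Lemma \ref{lem:pocket}, the discs $X$ and $X_I$ have the same boundary distances. They are not isometric, because their areas differ. This proves Theorem \ref{thm:discs}.

\section{Final remarks}

Theorems \ref{thm:complexes} and \ref{thm:manifolds} answer Question \ref{q:main} in all dimensions. The following two examples show that their hypotheses cannot simply be dropped.

\begin{example}\label{ex:torus}
Let $X$ be a Euclidean triangle, and let $Y$ be obtained by attaching a triangulated flat torus to $X$ at one vertex. Then $\partial Y=\partial X$, the boundary distances agree, and $Y$ is locally CAT(0). So in Theorem \ref{thm:complexes} it is not enough that $Y$ be locally CAT(0), and in Theorem \ref{thm:manifolds} the complex $Y$ cannot be arbitrary.
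\end{example}

\begin{example}\label{ex:hemisphere}
Let $X$ be a triangulated closed hemisphere of the unit $2$-sphere. It is CAT(1) and has radius exactly $\pi/2$. Any two boundary points are joined by a shortest path along the equator. By Lemma \ref{lem:pocket}, inserting a pocket does not change the boundary distances. So the bound on the radius in Corollary \ref{cor:spherical} is sharp.
\end{example}

Example \ref{ex:hemisphere} has diameter $\pi$, and its geodesics are not unique. Our method needs a ball of radius less than $\pi/2$ from which to peel, so it leaves the following spherical case open.

\begin{question}
Is every piecewise spherical CAT(1) manifold of diameter less than $\pi$ boundary rigid among piecewise spherical manifolds?
\end{question}

Lemma \ref{lem:link} uses the fact that small balls are exact cones. This fails when the metric varies inside the simplices. A positive answer to the next question would contain both Theorem \ref{thm:complexes} and the nonpositively curved case of \cite{StUhVa}.

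\begin{question}
Is a finite CAT(0) complex whose simplices carry smooth Riemannian metrics determined, among such complexes, by its boundary distances?
\end{question}

Finally, our proofs use the distances between all pairs of boundary points and are not quantitative, whereas the results of \cite{BlChCh} come with algorithms.

\begin{question}
How accurately can a CAT(0) complex be reconstructed, in the Gromov--Hausdorff sense, from approximate distances between finitely many boundary points, given bounds on the number and the shapes of its simplices?
\end{question}

\end{document}
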